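\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Ancient flows sweeping out a halfplane]{A short construction of ancient
curve shortening flows sweeping out a halfplane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ma's theorem that there are infinitely many compact
ancient solutions to the Curve Shortening Flow whose convex hulls fill a
halfplane. Our solutions are embedded at all times. The same argument gives
nonconvex compact embedded ancient solutions in a slab.
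\end{abstract}

\maketitle

\section{Introduction}
A family of plane curves solves the Curve Shortening Flow (CSF) if its normal
velocity is its curvature vector. The solution is ancient if it exists for all
sufficiently negative times. This note concerns the part of the plane that a
compact ancient solution can sweep out.

By the work of Daskalopoulos, Hamilton and Sesum \cite{DHS} and of Bourni,
Langford and Tinaglia \cite{BLT}, a convex embedded ancient solution is a line,
a shrinking circle, a Grim Reaper or an Angenent oval. Without convexity there
are many more. Angenent and You \cite{AY} produce large families by gluing Grim
Reapers. Charyyev \cite{Ch} and Zhang, Olson, Khan and Angenent \cite{ZOKA} find
compact embedded examples modeled on the Yin-Yang spiral.

Chini and M{\o}ller \cite{CM} show that the union of the convex hulls of a
properly immersed ancient solution is a line, a slab, a halfplane or the plane.
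No convex solution gives a halfplane. Ma \cite[Theorem 1.1]{Ma} proves that the
halfplane is attained by infinitely many compact immersed solutions, which
become embedded before they vanish. He leaves open whether it is attained by a
compact solution that is always embedded, and whether a slab contains any
compact embedded ancient solution other than an Angenent oval.

Our purpose is to prove Ma's theorem by a simpler method. The method gives the
following stronger statement.

\begin{thm}\label{main}
There is an uncountable family of compact embedded ancient solutions
$\{\cC(t)\}_{t<0}$ to the CSF with
$$\bigcup_{t<0}\Conv(\cC(t))=\{(x,y):y>0\}.$$
No two of them are related by isometries, parabolic rescalings and time
translations.
\end{thm}

We obtain it by taking $h_k=q^k$, $q>1$, in the next result.

\begin{thm}\label{general}
Let $\{h_k\}_{k\in\Z}$ be a strictly increasing sequence and let
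$J=(\inf h_k,\sup h_k)$. There is a compact embedded ancient solution
$\{\cC(t)\}_{t<0}$ to the CSF such that
\begin{enumerate}
\item[(a)] each compact subset of a strip $\R\times(h_k,h_{k+1})$ is disjoint
from $\cC(t)$ when $-t$ is large,
\item[(b)] $\dist((x,h_k),\cC(t))\to0$ as $t\to-\infty$, for all $x\in\R$ and
$k\in\Z$, and
\item[(c)] $\bigcup_{t<0}\Conv(\cC(t))=\R\times J$.
\end{enumerate}
\end{thm}

A bounded sequence $\{h_k\}$ gives a solution in a slab, which by (b) is not
convex when $-t$ is large. So both of Ma's questions are answered. These
examples necessarily have infinite entropy, since Choi, Seo, Su and Zhao
\cite{CSSZ} prove that compact embedded ancient solutions of finite entropy are
convex.

Here is the idea of the proof. Put a Grim Reaper in each strip
$\R\times(h_k,h_{k+1})$, with tips pointing alternately to the right and to the
left. At time $-n$, thread a thin ellipse of area $2\pi n$ between them (see
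Figure 1), and let $\cC_n(t)$ be the resulting flow. Slightly wider Grim Reapers
bound $\cC_n(t)$ horizontally. Near each line $\{y=h_k\}$ the curve has to pass
through a very narrow gap, and almost no area can cross this gap. So the area on
either side of the gap decreases at a rate close to $\pi$. This tells us, up to
an error independent of $n$, when an end of the curve retreats through the gap.
We then let $n\to\infty$.

\begin{center}
\bigskip
\begin{tikzpicture}[scale=0.95]
\foreach \h in {0,2}{
\fill[gray!35] (-5,\h+0.17) -- (2.6,\h+0.17)
 .. controls (3.4,\h+0.17) and (3.4,\h+0.83) .. (2.6,\h+0.83)
 -- (-5,\h+0.83) -- cycle;}
\fill[gray!35] (5,1.17) -- (-2.6,1.17)
 .. controls (-3.4,1.17) and (-3.4,1.83) .. (-2.6,1.83) -- (5,1.83) -- cycle;
\foreach \c/\w in {black/4.4pt,white/2.8pt}{
\draw[draw=\c,line width=\w,line cap=round] (-1.5,0) -- (2.8,0)
 .. controls (4,0) and (4,1) .. (2.8,1) -- (-2.8,1)
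 .. controls (-4,1) and (-4,2) .. (-2.8,2) -- (2.8,2)
 .. controls (4,2) and (4,3) .. (2.8,3) -- (-1.5,3);}
\foreach \h in {0,1,2,3}{\node[left] at (-5.1,\h) {$h_{\h}$};}
\end{tikzpicture}

Figure 1: A closed curve threaded between Grim Reapers (schematic).
\bigskip
\end{center}

Most of the work in \cite{Ma} goes into showing that infinitely many figure
eights, attached to an oval, unfold one after another without forming a
singularity. This uses the gluing theorem of \cite{AY}, an auxiliary noncompact
ancient solution and an induction over time scales. None of these is needed
here. Our curves are embedded, so Grayson's theorem excludes singularities, and
all our barriers are explicit. We use only the classical facts (F1)--(F4) below.

Several ideas come from earlier work. Arranging Grim Reapers in adjacent strips
and controlling very old solutions by area goes back to \cite{AY}, and is also
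the basis of \cite{Ma}. The picture of a thin region whose end retreats along a
channel appears, for spirals, in \cite{Ch} and \cite{ZOKA}. Lemma \ref{flux}
applies the maximum principle to the primitive of a graphical solution, which is
the accumulated area used by Sobnack and Topping \cite{ST}. The use of
$\int\kappa^2ds$ to select good times in Theorem \ref{limit} is a classical
device (see e.g.\ \cite{G2}).

Section \ref{construction} defines the barriers and the flows $\cC_n(t)$.
Section \ref{estimates} bounds their position and length. Section \ref{proof}
passes to the limit and proves the two theorems.

\section{Compact solutions $\cC_n(t)$}\label{construction}
We begin with the standard facts that we need. Let $s$ be arclength and $\kappa$
the curvature. Along the CSF, $\kappa_t=\kappa_{ss}+\kappa^3$ and
$\partial_t\,ds=-\kappa^2ds$. A graph $\{x=u(t,y)\}$ moves by the CSF when
\begin{equation}\label{graph}
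u_t=\frac{u_{yy}}{1+u_y^2}=(\arctan u_y)_y .
\end{equation}

\begin{enumerate}
\item[(F1)] The flow of a smooth closed embedded curve stays smooth and embedded
until it shrinks to a point, and the enclosed area decreases at rate $2\pi$
\cite{GH}, \cite{G}. On compact time intervals before extinction, the flow
depends continuously in $C^\infty$ on the initial curve \cite{Man}.

\item[(F2)] A closed solution that is initially disjoint from a line or a Grim
Reaper remains disjoint from it \cite{Man}. In particular, its convex hull
decreases in time.

\item[(F3)] On a closed immersed solution, the function $f=y_s$ satisfies
$f_t=f_{ss}+\kappa^2f$ and is not identically zero. By the Sturmian theorem
\cite{A}, after the initial time the number of its zeros is finite and
nonincreasing, and drops across any time at which there is a multiple zero.

\item[(F4)] If $|\kappa|\le K$ on a closed solution at time $t_0$, then
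$|\kappa|\le 2K$ for $0\le t-t_0\le 1/(4K^2)$. For such $t>t_0$, each derivative
of $\kappa$ is bounded in terms of $K$ and a positive lower bound for $t-t_0$
\cite{GH}, \cite{EH}.
\end{enumerate}

For $w>0$ and $|z|<w/2$, let
$$G_w(z)=\frac w\pi\log\cos\frac{\pi z}{w}.$$
Then
\begin{equation}\label{G}
\frac{G_w''}{1+G_w'^2}=-\frac\pi w,\qquad
\frac{\partial G_w}{\partial w}\ge0,\qquad
\frac w\pi\log\Big(1-\frac{2|z|}w\Big)\le G_w(z)\le0 .
\end{equation}
The second property holds because $G_w(z)=wG_1(z/w)$ and $G_1$ is concave with
$G_1(0)=0$. The first says that $\{x=G_w(y)-\pi t/w\}$ solves the CSF. This is
the Grim Reaper of width $w$.

Fix $\{h_k\}$ and $J$ as in Theorem \ref{general}. Let $I_k=(h_k,h_{k+1})$ have
length $w_k$ and midpoint $z_k$. Choose an increasing diffeomorphism
$\sigma:J\to\R$ with $\sigma(h_k)=k$, and let $\rho=\sigma'>0$. For $t\le0$, put
$$e(t)=(1-t)^{-2},\qquad
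\epsilon_k(t)=\tfrac14\min\{1,w_{k-1},w_k\}\,e(t).$$
Note that $e$ is increasing, $e\le 1$ and $\int_{-\infty}^0e\,dt=1$. Define the
intervals
\begin{align*}
D_k(t)&=[h_k-\epsilon_k(t),\,h_k+\epsilon_k(t)],\\
E_k(t)&=[h_k+\epsilon_k(t),\,h_{k+1}-\epsilon_{k+1}(t)],\\
F_k(t)&=D_k(t)\cup E_k(t)\cup D_{k+1}(t).
\end{align*}
With $W_k(t)=w_k+e(t)$ and constants $c_k,c_k'$, our barriers are
\begin{align*}
P_k(t,y)&=G_{w_k}(y-z_k)-\frac{\pi t}{w_k}+c_k, &&y\in I_k,\\
Q_k(t,y)&=G_{W_k(t)}(y-z_k)+\int_t^0\frac{\pi\,dr}{W_k(r)}+c_k',&&y\in F_k(t).
\end{align*}
The function $Q_k$ is well defined since $|y-z_k|\le W_k(t)/2-e(t)/4$ on
$F_k(t)$. By \eqref{G}, $P_k$ solves \eqref{graph}. Since $W_k$ is increasing,
$Q_k$ is a supersolution:
$$\partial_tQ_k\ge-\frac\pi{W_k}
=\frac{\partial_y^2Q_k}{1+(\partial_yQ_k)^2}.$$

\begin{lem}\label{constants}
One can choose $c_k,c_k'$ so that for all $t\le0$,
$$P_k>1\ \text{ on }E_k(t),\qquad Q_k\ge P_k^++2\rho+2\ \text{ on }F_k(t).$$
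Here $P_k^+=\max\{P_k,0\}$ on $I_k$, and $P_k^+=0$ elsewhere.
\end{lem}

\begin{proof}
By the lower bound in \eqref{G}, both $G_{w_k}(y-z_k)$ on $E_k(t)$ and
$G_{W_k(t)}(y-z_k)$ on $F_k(t)$ are at least $-C(1+\log(1-t))$, where $C$
depends only on $k$. The second terms of $P_k$ and $Q_k$ are at least
$\pi|t|/(w_k+1)$. So $P_k-c_k$ on $E_k(t)$ and $Q_k-c_k'$ on $F_k(t)$ are
bounded below uniformly in $t$. This allows us to fix $c_k$. On $I_k$, the
monotonicity of $G_w$ in $w$ gives
$$Q_k-P_k\ge c_k'-c_k-\int_t^0\Big(\frac\pi{w_k}-\frac\pi{W_k(r)}\Big)dr
\ge c_k'-c_k-\frac{\pi}{w_k^2}.$$
Since $\rho$ is bounded on $F_k(0)\supset F_k(t)$, any large $c_k'$ will do.
\end{proof}

Now let $n\in\mathbb N$. Define $\bar g_n:J\to\R$ by $\bar g_n(h_k)=0$ and
$$\bar g_n(y)=(-1)^k\max\{P_k(-n,y)+\rho(y)+1,\,0\},\qquad y\in I_k .$$
This function vanishes near each $h_k$, so it is continuous. Choose a smooth
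$g_n$ with $|g_n-\bar g_n|<1$. The map
$$(\xi,\eta)\mapsto\big(g_n(y)+\rho(y)\xi,\ y\big),\qquad y=\sigma^{-1}(\eta),$$
is an area preserving diffeomorphism from $\R^2$ to $\R\times J$. Let
$\cC_n(-n)$ be the image of the ellipse $\{\xi^2+\eta^2/(2n)^2=1\}$, and let
$\cC_n(t)$ be the CSF starting from this curve at time $-n$. By (F1), it is
smooth and embedded for $-n\le t<0$ and encloses area $2\pi|t|$.

On $\cC_n(-n)$ the function $y_s$ has exactly two zeros, both simple. On any
closed curve it has at least two. So by (F3) it has exactly two zeros, both
simple, at all times. Hence $\cC_n(t)$ consists of a lowest point, a highest
point and two graphs
$$\{x=v_n^\pm(t,y):a_n(t)<y<b_n(t)\},\qquad v_n^-<v_n^+,$$
where $v_n^\pm$ solve \eqref{graph}. By (F2), $a_n$ is nondecreasing and $b_n$
is nonincreasing.

\begin{lem}\label{barriers}
Let $(x,y)\in\cC_n(t)$. Then
\begin{align}
(-1)^kx&>P_k(t,y)\quad\text{if }y\in I_k,\label{inner}\\
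(-1)^kx&<Q_k(t,y)\quad\text{if }y\in F_k(t).\label{outer}
\end{align}
Moreover, for each compact $K\subset J$ there is $R_K$, independent of $n$ and
$t$, such that
\begin{equation}\label{horizontal}
|x|\le R_K(1-t)\quad\text{if }y\in K.
\end{equation}
\end{lem}

\begin{proof}
At $t=-n$ we have $|x-\bar g_n(y)|<\rho(y)+1$. This gives \eqref{inner} at that
time. It also gives $(-1)^kx<P_k^++2\rho+2\le Q_k$ for $y\in F_k(-n)$. By (F2),
\eqref{inner} is preserved.

The endpoints of $F_k(t)$ lie in $E_{k-1}(t)$ and $E_{k+1}(t)$. There
\eqref{inner} and Lemma \ref{constants} give $(-1)^kx<-1<Q_k$. So if
\eqref{outer} fails for a first time, it fails at an interior point of $F_k(t)$.
At that point the curve is tangent to the barrier, so it is locally a graph over
$y$. This contradicts the strong maximum principle for \eqref{graph}.

Finally, $1<(-1)^kx<Q_k$ if $y\in E_k(t)$, and $-Q_{k-1}<(-1)^kx<Q_k$ if
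$y\in D_k(t)$. Since $Q_k\le c_k'+\pi|t|/w_k$, and finitely many of these
intervals cover $K$, we obtain \eqref{horizontal}.
\end{proof}

\section{$C^0$-estimates for $\cC_n(t)$}\label{estimates}
It remains to locate the two ends of $\cC_n(t)$. The key point is that a graph
which is forced through a narrow gap is nearly horizontal there, in an
integrated sense.

\begin{lem}\label{flux}
Let $\epsilon(t)>0$ be smooth and nondecreasing. Let $u$ be a smooth solution of
\eqref{graph} on $\Sigma=\{t_0\le t\le t_1,\ |y|\le\epsilon(t)\}$ with
$u(t,\epsilon(t))>1$ and $u(t,-\epsilon(t))<-1$. Then
$$\int_{t_0}^{t_1}\Big(\frac\pi2-\arctan u_y(t,0)\Big)dt
\le\int_{t_0}^{t_1}\epsilon\,dt+\epsilon(t_0)\big(1+\max|u(t_0,\cdot)|\big).$$
\end{lem}

\begin{proof}
Consider
$$\Phi(t,y)=\int_0^yu(t,z)\,dz-\frac{y^2}{2\epsilon(t)}
+\int_{t_0}^t\Big(\arctan u_y(r,0)-\frac\pi2+\epsilon(r)\Big)dr .$$
Suppose that $\min_\Sigma\Phi$ is attained at a point with $t>t_0$. Since
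$\Phi_y=u-y/\epsilon$ is positive at $y=\epsilon(t)$ and negative at
$y=-\epsilon(t)$, this point has $|y|<\epsilon(t)$. Thus $\Phi_t\le0$ and
$\Phi_{yy}=u_y-1/\epsilon\ge0$ there. But then \eqref{graph} gives
$$\Phi_t=\arctan u_y+\frac{y^2\epsilon'}{2\epsilon^2}-\frac\pi2+\epsilon
\ge\epsilon-\arctan\epsilon>0,$$
a contradiction. Hence
$$\Phi(t_1,0)\ge\min\Phi(t_0,\cdot)
\ge-\epsilon(t_0)\big(1+\max|u(t_0,\cdot)|\big),$$
which is the claim.
\end{proof}

Fix $k$ and take $n$ so large that $D_k(-n)\subset(a_n(-n),b_n(-n))$. As $t$
increases, $D_k(t)$ grows while $(a_n(t),b_n(t))$ shrinks to a point. So there
is $\tau_{n,k}\in(-n,0)$ such that
$$D_k(t)\subset(a_n(t),b_n(t))\quad\text{if and only if}\quad t<\tau_{n,k}.$$

\begin{prop}\label{exit}
For each $k\in\Z$ there is $T_k<0$ such that for all large $n$,
$$T_k\le\tau_{n,k}\le-\frac{2|k|-2}{\pi}.$$
\end{prop}

\begin{proof}
Write $\tau=\tau_{n,k}$, $R=R_{D_k(0)}$ and
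$\theta^\pm(t)=\arctan\partial_yv_n^\pm(t,h_k)$. The endpoints of $D_k(t)$ lie
in $E_k(t)$ and $E_{k-1}(t)$. So by \eqref{inner} and Lemma \ref{constants}, the
functions $u(t,y)=(-1)^kv_n^\pm(t,h_k+y)$ satisfy the hypotheses of Lemma
\ref{flux} for $-n\le t<\tau$, with $\epsilon=\epsilon_k$. Using
\eqref{horizontal} at time $-n$, we find
$$0\le\int_{-n}^\tau\Big(\frac\pi2-(-1)^k\theta^\pm\Big)dt
\le\frac14+\frac{1+R(1+n)}{4(1+n)^2}\le1$$
for large $n$. Subtracting the two integrals gives
\begin{equation}\label{angles}
\Big|\int_{-n}^\tau(\theta^+-\theta^-)\,dt\Big|\le1 .
\end{equation}

Let $A^+(t)$ and $A^-(t)$ be the areas enclosed by $\cC_n(t)$ above and below
the line $\{y=h_k\}$. Initially, $A^+$ is the area of the part of the ellipse
with $\eta>k$. So
$$A^+(-n)=\pi n-2k+o(1)\quad\text{as }n\to\infty .$$
For $t\le\tau$, the tangent of the arc of $\cC_n(t)$ above this line turns
through the angle $\pi+\theta^+-\theta^-$. Integrating $\kappa$ over the arc,
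$$\frac{d}{dt}A^+=-\pi-(\theta^+-\theta^-).$$
With \eqref{angles} and $A^++A^-=2\pi|t|$, this gives
$|A^\pm(\tau)-(\pi|\tau|\mp2k)|\le2$ for large $n$. Therefore
$m=\min\{A^+(\tau),A^-(\tau)\}$ satisfies
$$\big|\,\pi|\tau|-2|k|-m\,\big|\le2 .$$
At time $\tau$, the highest or the lowest point of the curve is at distance
$\epsilon_k(\tau)$ from $\{y=h_k\}$. So \eqref{horizontal} gives
$0\le m\le2R(1-\tau)\epsilon_k(\tau)\le R$. We conclude that
$2|k|-2\le\pi|\tau|\le2|k|+2+R$.
\end{proof}

\begin{prop}\label{bounded}
For each $t<0$ and all large $n$, the curves $\cC_n(t)$ lie in a fixed compact
subset of $\R\times J$ and have uniformly bounded length.
\end{prop}

\begin{proof}
Convex hulls decrease in time, so for the first claim we may assume $t<T_0$.
Choose $k\ge1$ with $2k-2>\pi|t|$. By Proposition \ref{exit}, for large $n$ the
interval $(a_n(t),b_n(t))$ contains $h_0$, but contains neither $D_k(t)$ nor
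$D_{-k}(t)$. So it lies in $[h_{-k-1},h_{k+1}]$, and \eqref{horizontal} gives
the first claim.

For the second, choose $R$ such that $\cC_n(t-1)\subset[-R,R]^2$ for large $n$.
The curves stay in this square at later times. By \eqref{graph}, each
$v=v_n^\pm$ satisfies
$$v_y\arctan v_y=\partial_y(v\arctan v_y)-\partial_t(v^2/2).$$
For small $\mu>0$, integrate this identity over
$$\{(r,y):t-1<r<t,\ a_n(r)+\mu<y<b_n(r)-\mu\}.$$
Since $a_n$ and $b_n$ are monotone, this region has perimeter at most $8R+2$.
The functions $v\arctan v_y$ and $v^2/2$ are bounded in terms of $R$. By the
divergence theorem, the integral is therefore at most a constant $C(R)$. Now use
$\sqrt{1+p^2}\le1+p\arctan p$ and let $\mu\to0$. The length $L_n$ of $\cC_n$,
which is decreasing in time, satisfies
\[L_n(t)\le\int_{t-1}^tL_n(r)\,dr\le4R+2C(R).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

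\begin{thm}\label{limit}
A subsequence of $\{\cC_n(t)\}$ converges smoothly, locally uniformly in
$t\in(-\infty,0)$, to a compact embedded ancient solution $\{\cC(t)\}_{t<0}$.
\end{thm}

\begin{proof}
Fix $N\ge1$. By a diagonal argument, it is enough to show that every subsequence
has a further subsequence converging to an embedded solution on $[-N,0)$. Below,
$n$ is large and constants do not depend on $n$.

First we find a time at which the curvature is bounded. On $[-N-2,-N]$ we have
$1\le L_n\le C$, by the isoperimetric inequality and Proposition \ref{bounded}.
Let $X=\int\kappa^2ds$ and $Y=\int\kappa_s^2ds$ on $\cC_n(t)$. On this time
interval,
\begin{equation}\label{sup}
\max\kappa^2\le\frac X{L_n}+\int|(\kappa^2)_s|\,ds\le X+2\sqrt{XY},
\end{equation}
and hence
\begin{equation}\label{ode}
\frac{dX}{dt}=-2Y+\int\kappa^4ds\le-Y+X^2+X^3 .
\end{equation}
Since $dL_n/dt=-X$, we have $X\le C$ at some time in $[-N-2,-N-1]$. By
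\eqref{ode}, $X$ stays uniformly bounded for a further time of fixed length at
most $1/2$, and the integral of $Y$ over that time is uniformly bounded. So
\eqref{sup} gives a uniform bound for $\kappa$ at some time
$t_n\in[-N-2,-N-\frac12]$.

Pass to a subsequence along which $t_n$ converges. By (F4), $\kappa$ and all its
derivatives are uniformly bounded on a fixed interval $[t',t'']$ with
$t'<t''<-N$. Position and length are controlled by Proposition \ref{bounded}. By
the Arzel\`a--Ascoli theorem, a further subsequence converges smoothly on
$[t',t'']$ to a closed immersed solution.

Next we check that this limit is embedded. By (F3), after shrinking $[t',t'']$
we may assume that all zeros of $y_s$ on the limit are simple. By smooth
convergence there are exactly two at each time. So the limit consists of a
lowest point, a highest point and two graphs $v^-\le v^+$ solving \eqref{graph}.
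The two graphs differ near the highest point, where the curve is immersed with
horizontal tangent. The strong maximum principle then gives $v^-<v^+$ at time
$t''$.

Thus the limit at time $t''$ is an embedded curve, and it encloses area
$2\pi|t''|$. By (F1), its flow is smooth and embedded on $[t'',0)$, and our
subsequence converges smoothly to it there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\cC(t)$ be given by Theorem \ref{limit}. It lies in $\R\times J$ by
Proposition \ref{bounded}. By \eqref{inner}, its points with $y\in I_k$ satisfy
$(-1)^kx\ge P_k(t,y)$. As $t\to-\infty$, $P_k\to+\infty$ locally uniformly on
$I_k$. This proves (a).

Fix $x_0\in\R$, $k\in\Z$ and $0<\mu<\min\{w_{k-1},w_k\}$. For all sufficiently
negative $t$ we have $t<\min\{T_{k-1},T_{k+1}\}$ and
$$P_k(t,h_k+\mu)>|x_0|,\qquad P_{k-1}(t,h_k-\mu)>|x_0|.$$
For such $t$ and large $n$, Proposition \ref{exit} shows that $v_n^+(t,\cdot)$
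is defined on $[h_{k-1},h_{k+1}]$. By \eqref{inner}, its values at $h_k\pm\mu$
lie on opposite sides of $x_0$. So $\cC_n(t)$ meets the segment
$\{x_0\}\times[h_k-\mu,h_k+\mu]$, and hence so does $\cC(t)$. This proves (b).

Given $(x_0,y_0)\in\R\times J$, choose $j,k$ with $h_j<y_0<h_k$. By the previous
paragraph, for large $-t$ the curve $\cC(t)$ meets the line $\{x=x_0\}$ both
below and above $y_0$. Hence $(x_0,y_0)\in\Conv(\cC(t))$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $q>1$, apply Theorem \ref{general} with $h_k=q^k$. Then $J=(0,\infty)$,
so the convex hulls fill the halfplane $\{y>0\}$. To distinguish these
solutions, consider the closed set of points whose distance to $\cC(t)$ tends to
zero as $t\to-\infty$. By (a), (b) and (c), this set is
$$Z_q=\R\times\big(\{0\}\cup\{q^k:k\in\Z\}\big).$$
If the solutions for $q$ and $q'$ are related by isometries, parabolic
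rescalings and time translations, then a similarity of the plane maps $Z_q$ onto
$Z_{q'}$. It must preserve $\{y=0\}$, the only line that is not isolated. It
therefore preserves the ratio of the distances from consecutive lines to
$\{y=0\}$, and so $q=q'$.
\end{proof}

\end{document}
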